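\documentclass[12pt]{amsart}
\usepackage{a4,url,amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rel}[1]{\mathrel{#1}}

\title[Nilpotence and supernilpotence class of semigroups]{Sharp bounds between the nilpotence and supernilpotence class of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayr characterized when a semigroup with a completely simple ideal is solvable, nilpotent or supernilpotent in the sense of commutator theory. We determine the exact class in each case. The left and right nilpotence class of such a semigroup are the same number $c$, and the possible values of its supernilpotence class are precisely the integers from $c$ to $\lfloor (c+1)^2/4\rfloor$.

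We then drop the hypothesis on the ideal. Every $d$-supernilpotent semigroup is left $(2d-1)$-nilpotent and right $\lfloor 3d/2\rfloor$-nilpotent, and both bounds are attained for every $d\geq1$. On the other hand, a left and right $2$-nilpotent semigroup need not be supernilpotent. This answers a question of Mayr.
\end{abstract}

\maketitle

\section{Introduction}

The term condition commutator~\cite{FM} and Bulatov's higher commutators~\cite{Bu,AM} give a meaning to solvability, nilpotence and supernilpotence for every algebra. For groups the last two notions agree class by class. Supernilpotence is known to imply nilpotence for finite algebras~\cite{KS}, for Taylor algebras~\cite{Mo} and for algebras with zero~\cite{DM}, but it does not do so in general~\cite{MM}.

Radovi\'c and Mudrinski studied these notions for semigroups with zero~\cite{RM1}, completely simple semigroups~\cite{RM2} and orthodox semigroups~\cite{RM3}. Their results were extended by Mayr~\cite[Theorem 1.3]{Ma} to any semigroup $S$ with a completely simple ideal $K$. Such an $S$ is solvable iff $S^m=K$ for some $m$ and the subgroups of $K$ are solvable. Each of left nilpotence, right nilpotence and supernilpotence is equivalent to $S^m=K$ for some $m$ together with nilpotent subgroups. For subgroups of class $n\geq1$, he bounds the solvability class of $S$ by $\lceil\log_2m\rceil+n+1$, the nilpotence class by $2m+n$ and the supernilpotence class by $2mn$~\cite[Lemma 3.4]{Ma}. He also asks whether supernilpotence implies left and right nilpotence for all semigroups, and conversely~\cite[Question 1.6]{Ma}.

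We give an exact version of Mayr's theorem (Theorem~\ref{thm:csi}), derive optimal bounds from it (Corollary~\ref{cor:csi}), and answer his question, again with optimal bounds (Theorems~\ref{thm:all} and~\ref{thm:wr}).

\subsection{Definitions}
Our notation for commutators is that of~\cite{Ma}. Let $S$ be a semigroup with total congruence $1$ and equality $0$. For congruences $\alpha,\beta$, let $M(\alpha,\beta)\leq S^{2\times2}$ be generated by the \emph{row factors} and \emph{column factors}
\[ \begin{bmatrix}a&a\\a'&a'\end{bmatrix}\ \text{ for }(a,a')\in\alpha,\qquad \begin{bmatrix}b&b'\\b&b'\end{bmatrix}\ \text{ for }(b,b')\in\beta. \]
We write $C(\alpha,\beta,\delta)$ if every matrix in $M(\alpha,\beta)$ with first row in $\delta$ has its second row in $\delta$. The least such congruence $\delta$ is $[\alpha,\beta]$. Starting from $[1]^0=(1]^1=[1)^1=1$, define
\[ [1]^{k+1}:=[[1]^k,[1]^k],\qquad (1]^{k+1}:=[1,(1]^k],\qquad [1)^{k+1}:=[[1)^k,1]. \]

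A \emph{$k$-cube} is a map $f\colon\{0,1\}^k\to S$ that is a pointwise product of \emph{factors}, each of which is a function of a single coordinate. Its \emph{rows} are the pairs $(f(\eps,0),f(\eps,1))$. The \emph{last row} is the one for $\eps=\one:=(1,\dots,1)$. The $k$-ary commutator $\sigma_k:=[1,\dots,1]$ is the least congruence $\delta$ such that for every $k$-cube
\begin{equation}\label{eq:tc}
\text{if all other rows are in $\delta$, then so is the last row.}
\end{equation}
Note that~\eqref{eq:tc} is automatic for any map whose $\delta$-class is independent of some coordinate. Now $S$ is
\begin{itemize}
\item \emph{$d$-solvable} if $[1]^d=0$;
\item \emph{left $d$-nilpotent} if $(1]^{d+1}=0$, and \emph{right $d$-nilpotent} if $[1)^{d+1}=0$;
\item \emph{$d$-supernilpotent} if $\sigma_{d+1}=0$.
\end{itemize}
In each case the least such $d$ is the \emph{class}. We write $S^k$ for the set of products of $k$ elements, with $S^0$ consisting of the empty product, and $\rho_I$ for the Rees congruence of an ideal $I$. The lower central series of a group is $\gamma_1\geq\gamma_2\geq\dots$. We abbreviate
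\[ \hat d:=\lfloor(d+1)^2/4\rfloor. \]

\subsection{Results}
Let $K$ be a completely simple ideal of $S$ and let $e\in K$ be idempotent. Then $G:=eSe$ is a maximal subgroup of $K$. Put $D_1:=G$. For $k\geq2$ let $D_k$ be the normal closure in $G$ of the elements
\begin{equation}\label{eq:D}
(xwy)(x'wy)^{-1}(x'wy')(xwy')^{-1}\qquad(x,x'\in eS,\ y,y'\in Se,\ w\in S^{k-2}).
\end{equation}
Then $D_1\geq D_2\geq\dots$. Starting from $\Delta_0=N_1=H_1=G$, define
\begin{equation}\label{eq:series}
\begin{gathered}
\Delta_k:=[\Delta_{k-1},\Delta_{k-1}]D_{2^k},\qquad N_k:=[N_{k-1},G]D_k,\\
H_k:=D_k\prod_{i=1}^{k-1}[H_i,H_{k-i}].
\end{gathered}
\end{equation}
By induction these series are descending. We say that $S$ has \emph{depth at most $d$} if $S^{d+1}=K$ and, for every $w\in S^d$, the set $wK$ lies in one $\cR$-class and $Kw$ lies in one $\cL$-class of $K$.

\begin{thm}\label{thm:csi}
Let $S$ be a semigroup with a completely simple ideal and let $d\geq0$.
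\begin{enumerate}
\item $S$ is $d$-solvable iff it has depth at most $2^d-1$ and $\Delta_d=1$.
\item $S$ is left $d$-nilpotent iff it is right $d$-nilpotent iff it has depth at most $d$ and $N_{d+1}=1$.
\item $S$ is $d$-supernilpotent iff it has depth at most $d$ and $H_{d+1}=1$.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:csi}, where we compute all the congruences $[1]^k$, $(1]^k$, $[1)^k$ and $\sigma_k$. We also show that $\sigma_k=\bigvee_{i=1}^{k-1}[\sigma_i,\sigma_{k-i}]$ for $k\geq2$. An expression of this kind in terms of binary commutators was left open in~\cite{Ma}.

\begin{cor}\label{cor:csi}
Let $S$, $K$, $G$ be as above and $m,n\geq1$.
\begin{enumerate}
\item If $S$ is nilpotent of class $c$, then its supernilpotence class $s$ satisfies $c\leq s\leq\lfloor(c+1)^2/4\rfloor$.
\item If $S^m=K$ and $G$ is $n$-nilpotent, then $S$ is $(m+n)$-nilpotent and $(m+1)n$-supernilpotent.
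\item If $S^m=K$ and $G$ is $n$-solvable, then $S$ is $(\lfloor\log_2(m+1)\rfloor+n)$-solvable.
\end{enumerate}
Finite semigroups realize every pair $(c,s)$ allowed by {\rm(1)}, and they attain the bounds in {\rm(2)} and {\rm(3)} for all $m,n$.
\end{cor}

Without a completely simple ideal the two sides behave differently, and only one implication survives.

\begin{thm}\label{thm:all}
Let $d\geq1$.
\begin{enumerate}
\item Every $d$-supernilpotent semigroup is left $(2d-1)$-nilpotent and right $\lfloor3d/2\rfloor$-nilpotent.
\item For each of these two bounds there is a $d$-supernilpotent semigroup that attains it.
\item There is a $5$-generated semigroup that is left and right $2$-nilpotent but not supernilpotent.
\end{enumerate}
\end{thm}

Part (1) is proved in Section~\ref{sec:all}, and parts (2) and (3) in Section~\ref{sec:ex}. The examples rely on distinct elements that multiplication cannot tell apart. Recall that $S$ is \emph{weakly reductive} if $sa=sb$ and $as=bs$ for all $s\in S$ force $a=b$. Monoids and cancellative semigroups have this property, and for all such semigroups we recover the bounds of Corollary~\ref{cor:csi}(1).

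\begin{thm}\label{thm:wr}
Let $S$ be weakly reductive and $d\geq1$.
\begin{enumerate}
\item If $S$ is $d$-supernilpotent, then it is left and right $d$-nilpotent.
\item If $S$ is left and right $d$-nilpotent, then it is $\lfloor(d+1)^2/4\rfloor$-supernilpotent.
\end{enumerate}
Both bounds are optimal.
\end{thm}

\section{Corners and upper bounds for commutators}\label{sec:prelims}

This section provides the tools common to all our proofs. We start with a cancellation law of the kind used in~\cite{AP} for subsemigroups of completely simple semigroups. The cube in its proof is adapted from~\cite[Lemma 3.1]{Ma}.

\begin{lem}\label{lem:canc}
Let $\delta$ be $(1]^{k+1}$ or $\sigma_{k+1}$, let $w\in S^k$ and $u,a,b\in S$. Then $uwa\rel\delta uwb$ implies $wa\rel\delta wb$. Dually, $awu\rel\delta bwu$ implies $aw\rel\delta bw$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial, so let $w=w_1\cdots w_k$ with $k\geq1$. For $\delta=(1]^{k+1}$, induction gives $(w_2\cdots w_ka,\,w_2\cdots w_kb)\in(1]^k$. Multiply this column factor on the left by the row factor with values $uw_1$ and $w_1$.

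For $\delta=\sigma_{k+1}$, take the cube whose $i$-th factor, for $i\leq k$, is $w_i$ if $\eps_i=1$ and $uw_1\cdots w_i$ if $\eps_i=0$, and whose last factor has values $a,b$. Its last row is $(wa,wb)$. Every other row is $(uwa,uwb)$ or a left multiple of this pair.
\end{proof}

Call $(a,b)$ a \emph{$k$-corner} if the map with value $b$ at $\one$ and value $a$ elsewhere is a $k$-cube. The $k$-corners form a subsemigroup of $S\times S$ that contains $0$ and is contained in $\sigma_k$. Every pair is a $1$-corner. By reflecting coordinates, the value $b$ can be moved to any vertex.

\begin{lem}\label{lem:corner}
For every $k\geq1$ there are $r,s\geq1$ such that, if $(a,b)$ is a $k$-corner, then $(a^r\,ab\,a^s,\ a^r\,ba\,a^s)$ is a $(k+1)$-corner.
\end{lem}

\begin{proof}
Let $n:=2^k$ and number the vertices by $\nu(\eps):=\sum_{i=1}^k2^{i-1}(1-\eps_i)$. For $0\leq j<n$ let $f_j$ be the $k$-cube with value $b$ at vertex number $j$ and $a$ elsewhere. For $c$ large enough in terms of $k$,
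\[ f(\eps,\eta):=a^{c-2\nu(\eps)-\eta}\ f_0(\eps)\ a^{1+\eta}\ f_1(\eps)\,a\,f_2(\eps)\,a\cdots a\,f_{n-1}(\eps)\ a^{c+2\nu(\eps)} \]
is a $(k+1)$-cube, because the exponents are affine in the coordinates. Each value is a word of length $2c+2n-1$ containing exactly one $b$. The number of letters before this $b$ is $c$ if $\nu(\eps)\geq1$, and $c-\eta$ if $\nu(\eps)=0$. So $r=c-1$ and $s=c+2n-2$ are as required.
\end{proof}

For the rest of this section fix $e\in S$, not necessarily idempotent. Put $X:=eS$, $Y:=Se$, $T:=eSe$ and assume that
\begin{equation}\label{eq:setting}
T\text{ is a subsemigroup of a group }G=TT^{-1}=T^{-1}T.
\end{equation}
We define $D_k,\Delta_k,N_k,H_k$ by~\eqref{eq:D} and~\eqref{eq:series}, and we write $H_0:=G$.

\begin{lem}\label{lem:norm}
For $k\geq2$, the group $D_k$ is the normal closure of the elements $ba^{-1}$ for which there are $x,x'\in X$, $y,y'\in Y$, $w\in S^{k-2}$ with
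\begin{equation}\label{eq:norm}
x'wy=x'wy'=xwy'=a,\qquad xwy=b.
\end{equation}
In this situation $(a^{2k-3},ba^{2k-4})$ is a $k$-corner.
\end{lem}

\begin{proof}
Multiplying $x,x'$ on the left and $y,y'$ on the right by four elements of $T$ changes~\eqref{eq:D} only by conjugation. By~\eqref{eq:setting} we can in this way achieve first $xwy'=x'wy'$ and then $x'wy=x'wy'$. Now~\eqref{eq:D} equals $ba^{-1}$.

Write $w=w_1\cdots w_{k-2}$. Consider the cube with factors $x,w_1,\dots,w_{k-2},y$ at $\one$, one for each coordinate, whose other values are $x'$, $\,w_i\cdots w_{k-2}\,y'x'\,w_1\cdots w_i$ and $y'$, respectively. At $\one$ it equals $b$. At any other vertex it equals $a^{j+1}$, where $j$ is the number of replaced factors $w_i$. For each $w_i$ append a factor that is $a$ if $w_i$ is replaced and $a^2$ otherwise. This gives the corner.
\end{proof}

\begin{lem}\label{lem:NH}
$N_{d+1}\leq H_{d+1}$ and $H_{\hat d+1}\leq N_{d+1}$ for all $d\geq0$.
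\end{lem}

\begin{proof}
The first inclusion is immediate by induction. The group $H_{\hat d+1}$ is a product of iterated commutators, in some bracketing, of groups $D_{k_1},\dots,D_{k_r}$ with $\sum k_i=\hat d+1$. Let $k:=\max k_i$. The three subgroups lemma gives $[N_i,\gamma_j]\leq N_{i+j}$. So by induction on the bracketing such a commutator lies in $N_{k+r-1}$. Since $kr>\hat d$, we have $k+r\geq d+2$.
\end{proof}

For $p\geq1$ let $\lambda_p$ be the equivalence on $Y$ generated by the pairs $(wy,wy')$ with $w\in S^{p-1}$ and $y,y'\in Y$. Dually let $\mu_p$ be the equivalence on $X$ generated by the pairs $(xw,x'w)$. These relations decrease as $p$ grows. Left multiplication by an element of $S^q$ maps $\lambda_p$ into $\lambda_{p+q}$, and dually.

For a normal subgroup $N$ of $G$, let $\kappa(p,N)$ consist of all $(a,b)\in\rho_{S^p}$ such that
\[ ay\rel{\lambda_p}by,\qquad xa\rel{\mu_p}xb,\qquad xay\equiv xby\pmod N\qquad\text{for all }x\in X,\ y\in Y. \]
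This is a congruence of $S$. It decreases with $p$, increases with $N$, and $\kappa(1,G)=1$.

\begin{lem}\label{lem:bin}
$[\kappa(p,M),\kappa(q,N)]\leq\kappa(p+q,[M,N]D_{p+q})$ for all $p,q\geq1$ and normal subgroups $M,N$ of $G$.
\end{lem}

\begin{proof}
We first note that $x\rel{\mu_p}x'$ and $y\rel{\lambda_q}y'$ imply the two equivalent congruences
\begin{equation}\label{eq:rank}
(xy)(x'y)^{-1}\equiv(xy')(x'y')^{-1},\qquad (xy')^{-1}(xy)\equiv(x'y')^{-1}(x'y)
\end{equation}
modulo $D_{p+q}$. Indeed, the first is an equivalence relation in $(y,y')$ and the second in $(x,x')$. So it is enough to consider generating pairs, and for these~\eqref{eq:rank} holds by~\eqref{eq:D}.

Let $Q:=[M,N]D_{p+q}$. Let $(u_{ij})_{i,j\in\{0,1\}}$ be a matrix in $M(\kappa(p,M),\kappa(q,N))$ with first row in $\kappa(p+q,Q)$. We may assume that it has a nonconstant row factor and a nonconstant column factor. Then all entries are in $S^{p+q}$. Fix $x\in X$ and $y\in Y$.

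If the leftmost nonconstant factor is a row factor, then $u_{ij}=v_iw_{ij}$ with $v_i\in S^p$ and $(w_{i0},w_{i1})\in\kappa(q,N)$. Hence $u_{i0}y\rel{\lambda_{p+q}}u_{i1}y$ for both $i$. If it is a column factor, then likewise $u_{0j}y\rel{\lambda_{p+q}}u_{1j}y$ for both $j$. Either way $u_{10}y\rel{\lambda_{p+q}}u_{11}y$. Dually $xu_{10}\rel{\mu_{p+q}}xu_{11}$.

Let $g_{ij}:=xu_{ij}y$. It remains to show, for every matrix in $M(\kappa(p,M),\kappa(q,N))$, that
\[ g_{00}g_{01}^{-1}\equiv g_{10}g_{11}^{-1}\pmod Q. \]
This property is preserved when two matrices are glued along a common row or column. Changing one factor at a time, we may thus assume that just one row factor and one column factor are nonconstant.

If the column factor comes first, then $g_{ij}=x_jy_i$ with $x_0\rel{\mu_q}x_1$ and $y_0\rel{\lambda_p}y_1$, and~\eqref{eq:rank} applies directly. Otherwise $g_{ij}=x_iy_j$ with $x_0\rel{\mu_p}x_1$ and $y_0\rel{\lambda_q}y_1$. Put $n:=g_{01}^{-1}g_{00}\in N$. By~\eqref{eq:rank} we have $g_{i0}g_{i1}^{-1}\equiv g_{i1}ng_{i1}^{-1}$ modulo $D_{p+q}$ for both $i$. These two conjugates of $n$ agree modulo $[M,N]$, since $g_{01}\equiv g_{11}$ modulo $M$.
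\end{proof}

The groups $P^k_s$ in the next proof are the cube groups of a filtered group, see~\cite{HK}. The difference operator is used as in~\cite[Lemma 3.4]{Ma}.

\begin{lem}\label{lem:high}
$\sigma_k\leq\kappa(k,H_k)$ for all $k\geq1$.
\end{lem}

\begin{proof}
We check~\eqref{eq:tc} for a $k$-cube $f=a_1\cdots a_\ell$. We may assume that every coordinate has a factor, so $f$ takes values in $S^k$. Fix $x\in X$ and $y\in Y$. The $\lambda_k$-class of $fy$ is determined by $a_1,\dots,a_{k-1}$, hence independent of some coordinate. The same holds for the $\mu_k$-class of $xf$. It remains to verify~\eqref{eq:tc} for $xfy$ modulo $H_k$.

For $s\geq0$ let $P^k_s$ be the group generated by the maps $\{0,1\}^k\to G$ that, for some $j\geq0$, depend on at most $j$ coordinates and have values in $H_{j+s}$. Put $\varphi_{i,j}:=xa_i\cdots a_jy$, with $\varphi_{i,i-1}:=xy$. For $i<j$ the map
\[ \varphi_{i,j}\,\varphi_{i+1,j}^{-1}\,\varphi_{i+1,j-1}\,\varphi_{i,j-1}^{-1} \]
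depends on at most $j-i+1$ coordinates, and by~\eqref{eq:D} it has values in $D_{j-i+1}\leq H_{j-i+1}$. By induction on $j-i$, all $\varphi_{i,j}$ lie in $P^k_0$. In particular $xfy\in P^k_0$.

Since $[H_i,H_j]\leq H_{i+j}$, the subgroup $P^k_{s+1}$ is normal in $P^k_s$. For $F\in P^k_s$ let $\partial F(\eps):=F(\eps,0)^{-1}F(\eps,1)$. If $F$ is a generator, then $F(\cdot,0)\in P^{k-1}_s$ and $\partial F\in P^{k-1}_{s+1}$. By normality this extends to all $F\in P^k_s$. Hence $\partial^k(xfy)\in P^0_k=H_k$. If $\partial(xfy)$ is trivial modulo $H_k$ away from $\one$, then its value at $\one$ is congruent to $\partial^k(xfy)$, and so is trivial as well.
\end{proof}

\section{Semigroups with completely simple ideal}\label{sec:csi}

Here we prove Theorem~\ref{thm:csi} and Corollary~\ref{cor:csi}. Throughout, $K$ is a completely simple ideal of $S$ and $e\in K$ is idempotent, so that~\eqref{eq:setting} holds with $T=G$. We show that the upper bounds of Section~\ref{sec:prelims} are now equalities.

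\begin{lem}\label{lem:gen}
Let $N$ be normal in $G$ with $D_{p+1}\leq N$. Then $\kappa(p,N)$ is the unique congruence $\delta\leq\kappa(p,N)$ with the following properties.
\begin{enumerate}
\item[(a)] Every element of $S^p$ is $\delta$-related to an element of $K$.
\item[(b)] For $w\in S^{p-1}$, $x,x'\in X$ and $y,y'\in Y$: if $xwy=xwy'$, then $wy\rel\delta wy'$; if $xwy=x'wy$, then $xw\rel\delta x'w$.
\item[(c)] $e\rel\delta g$ for all $g\in N$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:flat}
(w,\ we(xwe)^{-1}xw)\in\kappa(p,N)\quad\text{for all }w\in S^p,\ x\in X.
\end{equation}
\end{lem}

\begin{proof}
Note that $K\subseteq S^p$, and that $G=eG=Ge$ lies in one $\lambda_p$-class and one $\mu_p$-class. This gives (c) for $\kappa(p,N)$. For the pairs in (b) and~\eqref{eq:flat}, the conditions on $\lambda_p$ and $\mu_p$ follow in the same way from the definitions. If $xwy=xwy'$ with $w\in S^{p-1}$, then $x'wy\equiv x'wy'$ modulo $D_{p+1}$ for all $x'\in X$. This and its dual yield (b). For $w\in S^p$ we have $(x'we)(xwe)^{-1}(xwy)\equiv x'wy$ modulo $D_{p+2}$. This yields~\eqref{eq:flat} and hence (a).

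Now let $\delta\leq\kappa(p,N)$ satisfy (a)--(c), and let $(a,b)\in\kappa(p,N)$ with $a\neq b$. By (a) we may assume $a,b\in K$. For $w\in S^{p-1}$ and $y,y'\in Y$ there is $g\in G$ with $ewy=ewy'g$, so $wy\rel\delta wy'g$ by (b). Thus $\lambda_p$-related elements are $\cR$-related in the completely simple semigroup $K/\delta$. There we get $a\rel\cR ae\rel\cR be\rel\cR b$, and dually $a\rel\cL b$. Also $eae\rel\delta ebe$ by (c). In Rees coordinates it is clear that $a\mapsto eae$ is injective on every $\cH$-class of $K/\delta$. Hence $a\rel\delta b$.
\end{proof}

\begin{thm}\label{thm:formula}
Let $M,N$ be normal in $G$ with $D_{p+1}\leq M$ and $D_{q+1}\leq N$. Then
\begin{equation}\label{eq:formula}
[\kappa(p,M),\kappa(q,N)]=\kappa(p+q,[M,N]D_{p+q}).
\end{equation}
Further, for all $k\geq1$,
\[ [1]^k=\kappa(2^k,\Delta_k),\qquad (1]^k=[1)^k=\kappa(k,N_k),\qquad \sigma_k=\kappa(k,H_k), \]
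and $\sigma_k=\bigvee_{i=1}^{k-1}[\sigma_i,\sigma_{k-i}]$ for $k\geq2$.
\end{thm}

\begin{proof}
Put $\alpha:=\kappa(p,M)$, $\beta:=\kappa(q,N)$ and $\delta:=[\alpha,\beta]$. By Lemmas~\ref{lem:bin} and~\ref{lem:gen} it suffices to check (a)--(c) for $\delta$ with parameters $p+q$ and $[M,N]D_{p+q}$.

(a) We argue as in~\cite[Lemma 3.1]{Ma}. Let $u\in S^p$ and $v\in S^q$. Choose $a,b\in K$ with $u\rel\alpha a$ and $v\rel\beta b$, and an idempotent $f\in K$ with $af=a$ and $fb=b$. Then $uf\rel\alpha u$ and $v\rel\beta fv$. So $uf\cdot v=uf\cdot fv$ implies $uv\rel\delta ufv\in K$.

(b) Let $u\in S^p$, $v\in S^{q-1}$ and $xuvy=xuvy'$. Then $vy\rel\beta vy'$. By~\eqref{eq:flat} the element $u':=ue(xue)^{-1}xu$ is $\alpha$-related to $u$, and $u'vy=u'vy'$. Hence $uvy\rel\delta uvy'$. The other half is dual.

(c) The elements of $G$ that are $\delta$-related to $e$ form a normal subgroup. For $g\in M$ and $h\in N$, the product $g^{-1}h^{-1}gh$ becomes $e$ when $g$ and $g^{-1}$ are replaced by $e$, and likewise for $h$. So this subgroup contains $[M,N]$. Next assume~\eqref{eq:norm} with $w=uv$, $u\in S^{p-1}$, $v\in S^{q-1}$. By (b) for $\alpha$ and $\beta$ we have $x'u\rel\alpha xu$ and $vy\rel\beta vy'$. Thus $x'u\cdot vy=x'u\cdot vy'$ implies $b\rel\delta a$. By Lemma~\ref{lem:norm} the subgroup contains $D_{p+q}$.

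This proves~\eqref{eq:formula}. The formulas for $[1]^k$, $(1]^k$ and $[1)^k$ follow by induction from $1=\kappa(1,G)$.

{\bf Claim $\sigma_k=\kappa(k,H_k)$:} By Lemma~\ref{lem:high} we only need (a)--(c) for $\sigma_k$. Lemma~\ref{lem:canc} gives (b). For $w\in S^k$ choose $f\in K$ with $ewf=ew$. The same lemma gives $w\rel{\sigma_k}wf$, hence (a).

For (c) let $C_k$ be the set of all $g\in G$ such that $(e,g)$ is a $k$-corner. It is closed under products and conjugation. Given $g\in C_k$, consider for each vertex other than $\one$ the cube with value $g$ at that vertex and $e$ elsewhere. The product of these cubes and the constant $g^{-1}$ shows that $g^{-1}\in C_k$. So $C_k$ is a normal subgroup. Taking pointwise commutators of cubes in disjoint sets of coordinates gives $[C_i,C_j]\leq C_{i+j}$. Also $C_1=G$, and $D_k\leq C_k$ by Lemma~\ref{lem:norm}. Hence $H_k\leq C_k$, which gives (c).

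Finally, by~\eqref{eq:formula} the join of the congruences $[\sigma_i,\sigma_{k-i}]$ lies below $\kappa(k,H_k)$ and satisfies (a)--(c). So it equals $\sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csi}]
By Lemma~\ref{lem:gen}, $\kappa(p,N)=0$ iff $\delta=0$ satisfies (a)--(c). Here (a) says that $S^p=K$ and (c) says that $N=1$. As in the proof of that lemma, (b) implies that $wY$, and hence $wK$, lies in one $\cR$-class for $w\in S^{p-1}$, and dually. Conversely these conditions imply (b), since multiplication by a fixed element of $K$ is injective on $\cH$-classes. So $\kappa(p,N)=0$ iff $N=1$ and $S$ has depth at most $p-1$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

Every finite chain of normal subgroups occurs as the chain of the groups $D_k$.

\begin{exa}\label{exa:chain}
Let $m\geq1$ and let $G=E_1\geq E_2\geq\dots$ be normal subgroups of a finite group with $E_{m+2}=1$. Put
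\[ I:=(G\times\{0,\dots,m-1\})\cup\{\infty\},\qquad \Lambda:=\{0,\dots,m-1\}\cup\{\infty\}. \]
Let $K=I\times G\times\Lambda$ be the Rees matrix semigroup with sandwich entries $p_{l,(h,i)}:=h$ if $l\neq\infty$ and $h\in E_{l+i+2}$, and with all other entries $1$. Let $a$ act on $I$ from the left and on $\Lambda$ from the right by adding $1$ to the integer component. The result is $\infty$ when $m$ is reached, and $\infty$ is fixed.

Then $p_{la,\iota}=p_{l,a\iota}$ for all $l\in\Lambda$ and $\iota\in I$. So
\[ a(\iota,g,l):=(a\iota,g,l),\qquad (\iota,g,l)a:=(\iota,g,la),\qquad a^m:=e:=(\infty,1,\infty) \]
define a finite semigroup $S=\{a,\dots,a^{m-1}\}\cup K$ with $S^m=K$. It is weakly reductive, since $K$ is and since $a,\dots,a^{m-1}$ act on $I$ by distinct nonconstant maps.

We claim that $D_k=E_k$. For $w\in K$ the element~\eqref{eq:D} is trivial. For $w=a^j$ with $j\geq0$ it lies in $E_{j+2}$, because all entries $p_{l,a^j\iota}$ do. Conversely, for $2\leq k\leq m+1$ we obtain any $h\in E_k$ from $w=a^{k-2}$, $x=(\infty,1,0)$, $y=((h,0),1,\infty)$ and $x'=y'=e$.
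\end{exa}

\begin{proof}[Proof of Corollary~\ref{cor:csi}]
Part (1) follows from Theorem~\ref{thm:csi} and Lemma~\ref{lem:NH}, since $\hat c\geq c$.

If $S^m=K$, then $S$ has depth at most $m$ and $D_{m+2}=1$. Put $l:=\lfloor\log_2(m+1)\rfloor$. Induction gives
\[ N_{m+j}\leq\gamma_j,\qquad H_k\leq\gamma_{\lceil k/(m+1)\rceil},\qquad \Delta_{l+j}\leq G^{(j)}. \]
This proves (2) and (3). If $D_{m+1}=G$, then $N_{m+j}=H_{(m+1)j}=\gamma_j$ and $\Delta_{l+j}=G^{(j)}$. So the bounds are attained by Example~\ref{exa:chain} with $E_{m+1}=G$.

Now let $1\leq c\leq s\leq\hat c$. Choose $k,r\geq1$ with $k+r=c+1$ and $kr=\hat c$. Choose $k_1,\dots,k_r\in\{1,\dots,k\}$ with $k_1=k$ and sum $s$. Let $G$ be the group of upper unitriangular $(r+1)\times(r+1)$ matrices over $\mathbb{F}_2$, with standard generators $t_1,\dots,t_r$. Let $E_j$ be the normal closure of $\{t_i\mid k_i\geq j\}$. Example~\ref{exa:chain} with $m=\max(k-1,1)$ gives a semigroup of depth at most $c$.

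The nontrivial commutator $[t_1,\dots,t_r]$ lies in $N_c$ and in $H_s$. Since $D_{k+1}=1$, we have $N_{c+1}\leq\gamma_{r+1}=1$. Let $F_j$ consist of the matrices in $G$ whose $(u,v)$-entry, for $u<v$, vanishes unless $k_u+\dots+k_{v-1}\geq j$. These are normal subgroups with $D_j\leq F_j$ and $[F_i,F_j]\leq F_{i+j}$. So $H_{s+1}\leq F_{s+1}=1$. Hence the two classes are $c$ and $s$.
\end{proof}

\section{Arbitrary semigroups}\label{sec:all}

Throughout this section $d\geq1$, and $S$ is either $d$-supernilpotent or both left and right $d$-nilpotent. In both cases Lemma~\ref{lem:canc} yields
\begin{equation}\label{eq:W}
uwa=uwb\Rightarrow wa=wb,\qquad awu=bwu\Rightarrow aw=bw\qquad(w\in S^d).
\end{equation}
Fix $e\in S^d$ and put $X:=eS$, $Y:=Se$, $T:=eSe$. As in the work of Mal'cev~\cite{Mal} and of Neumann and Taylor~\cite{NT}, an identity will give us a group of fractions.

\begin{lem}
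$T$ embeds into a group $G$ such that~\eqref{eq:setting} holds.
\end{lem}

\begin{proof}
By~\eqref{eq:W}, $T$ is cancellative. Starting from two letters, apply the substitution $(a,b)\mapsto(a^raba^s,a^rbaa^s)$ $d$ times, with any exponents. This gives two distinct words of the same length. If $S$ is $d$-supernilpotent, use the exponents from Lemma~\ref{lem:corner}. Then the two words evaluate to a $(d+1)$-corner, so they form an identity of $S$. If $S$ is right $d$-nilpotent, take $r=s=1$. We again get an identity, because $(a,b)\in[1)^k$ implies $(a^2ba,aba^2)\in[1)^{k+1}$ by
\[ \begin{bmatrix}a^2&a\\a^2&a\end{bmatrix}\begin{bmatrix}a&a\\b&b\end{bmatrix}\begin{bmatrix}a&a^2\\a&a^2\end{bmatrix}=\begin{bmatrix}a^4&a^4\\a^2ba&aba^2\end{bmatrix}. \]
Cancelling the longest common prefix or suffix of the two words shows that $aT\cap bT$ and $Ta\cap Tb$ are nonempty for all $a,b\in T$. By Ore's theorem, a cancellative semigroup with the second property embeds into a group $G=T^{-1}T$~\cite[Section 1.10]{CP}. The first property then gives $G=TT^{-1}$.
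\end{proof}

So all of Section~\ref{sec:prelims} applies to $S$.

\begin{lem}\label{lem:Ntriv}
$N_{d+1}=1$.
\end{lem}

\begin{proof}
In each case we choose relations $\Gamma_k$ on $S$ with $\Gamma_1=1$ and $\Gamma_{d+1}=0$. Let $\Theta_k$ be the normal closure in $G$ of $\{ba^{-1}\mid a,b\in T,\ (a,b)\in\Gamma_k\}$. Then $\Theta_1=G$ and $\Theta_{d+1}=1$. It suffices to show $D_k\leq\Theta_k$ for $k\geq2$ and $[\Theta_k,G]\leq\Theta_{k+1}$ for $k\leq d$.

{\bf Case, $S$ is $d$-supernilpotent:} Let $\Gamma_k$ be the set of $k$-corners. Then $D_k\leq\Theta_k$ by Lemma~\ref{lem:norm}. Let $a,b,z\in T$ with $(a,b)\in\Gamma_k$. Then $(az,bz)\in\Gamma_k$, so $az$ and $bz$ commute modulo $\Theta_{k+1}$ by Lemma~\ref{lem:corner}. Hence $ba^{-1}=(bz)(az)^{-1}$ commutes with $az$ modulo $\Theta_{k+1}$. The elements $az$ for $z\in T$ generate $G$, so $ba^{-1}$ is central modulo $\Theta_{k+1}$.

{\bf Case, $S$ is left and right $d$-nilpotent:} Let $\Gamma_k:=(1]^k$. Given~\eqref{eq:norm}, Lemma~\ref{lem:canc} yields $(wy,wy')\in(1]^{k-1}$. The row factor with values $x',x$ then gives $(b,a)\in(1]^k$. So $D_k\leq\Theta_k$.

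Let $a,b\in T$ with $(a,b)\in(1]^k$. Pick $t,u,v\in T$ with $at^2u=bt^2v$. Then $(at^2u,at^2v)\in(1]^k$, so $(tu,tv)\in(1]^k$ by Lemma~\ref{lem:canc}. Replacing the row factor $t$ in $a\cdot t\cdot tu=b\cdot t\cdot tv$ by any $z\in T$ gives $(aztu,bztv)\in(1]^{k+1}$. Thus $z^{-1}(a^{-1}b)z$ is independent of $z\in T$ modulo $\Theta_{k+1}$. Since $G=TT^{-1}$, the element $a^{-1}b$, and hence $ba^{-1}$, is central modulo $\Theta_{k+1}$.
\end{proof}

Let $\theta$ be the congruence of all $(a,b)$ such that $wa=wb$ and $aw=bw$ for every $w\in S^d$.

\begin{lem}\label{lem:theta}
$(1]^{d+1}$, $[1)^{d+1}$ and $\sigma_{\hat d+1}$ are contained in $\theta\wedge\rho_{S^{d+1}}$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:NH}, \ref{lem:bin}, \ref{lem:high} and~\ref{lem:Ntriv}, all three are contained in $\kappa(d+1,1)\leq\rho_{S^{d+1}}$. We show that $\kappa(d+1,1)\leq\theta$.

The condition $yT\cap y'T\neq\emptyset$ defines an equivalence on $Y$ by~\eqref{eq:setting}. It contains $\lambda_{d+1}$. Indeed, for $w\in S^d$, $x\in X$ and $y,y'\in Y$ there are $t,t'\in T$ with $xwyt=xwy't'$, and then $wyt=wy't'$ by~\eqref{eq:W}.

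Let $(a,b)\in\kappa(d+1,1)$, $w\in S^d$ and $y:=we$. Then $ayt=byt'$ for some $t,t'\in T$. Since $xay=xby$ in $G$ for $x\in X$, we get $t=t'$. So $aw=bw$ by~\eqref{eq:W}. Dually $wa=wb$.
\end{proof}

For $k\geq0$ let $\theta_k$ be the congruence of all $(a,b)$ such that $uav=ubv$ whenever $u\in S^i$, $v\in S^j$ and $i+j=k$. Then $0=\theta_0\leq\theta_1\leq\dots$ and $\theta_d\leq\theta\leq\theta_{2d-1}$. Moreover,
\begin{equation}\label{eq:down}
(a,b)\in\theta_{k+1}\ \text{ implies }\ (sa,sb),(as,bs)\in\theta_k\ \text{ for all }s\in S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wr}]
If $S$ is weakly reductive, then all $\theta_k$ are trivial by~\eqref{eq:down}. So $\theta=0$, and both implications follow from Lemma~\ref{lem:theta}. Nilpotent groups show that (1) is optimal. The semigroups in the proof of Corollary~\ref{cor:csi} show that (2) is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(1)]
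Let $S$ be $d$-supernilpotent.

{\bf Claim $\delta:=[\alpha,\beta]\leq\theta$ implies $\delta\leq\theta_{d-1}$:} We verify $C(\alpha,\beta,\delta\wedge\theta_{d-1})$. Let $Z\in M(\alpha,\beta)$ have its first row in $\delta\wedge\theta_{d-1}$. Then both rows of $Z$ are in $\theta$. For $i+j=d-1$ and elements $u_1,\dots,u_i,v_1,\dots,v_j$ of $S$, view
\[ u_1\cdots u_i\,Z\,v_1\cdots v_j \]
as a $(d+1)$-cube. Each of the first $d-1$ coordinates replaces one of these elements by $e$ when it is $0$. The last two coordinates index the rows and columns of $Z$. If some element is replaced, the corresponding row is trivial by the definition of $\theta$. If none is replaced, the first row of $Z$ gives a trivial row by assumption. So the last row is trivial too. Thus the second row of $Z$ is in $\theta_{d-1}$, and the claim is proved.

With Lemma~\ref{lem:theta} we obtain $(1]^{d+1},[1)^{d+1}\leq\theta_{d-1}\wedge\rho_{S^d}$.

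{\bf Claim $S$ is left $(2d-1)$-nilpotent:} By~\eqref{eq:down}, any product of at least two generators of $M(1,\theta_{k+1})$ has both rows in $\theta_k$. Single generators satisfy the term condition trivially. So $[1,\theta_{k+1}]\leq\theta_k$, and $(1]^{2d}\leq\theta_0=0$.

{\bf Claim $S$ is right $\lfloor3d/2\rfloor$-nilpotent:} Let $\alpha\leq\theta_k\wedge\rho_{S^d}$ with $k\leq d$, and put $k':=\max(k-2,0)$. We show $C(\alpha,1,\theta_{k'})$. Changing one row factor at a time, it suffices to consider matrices
\[ \begin{bmatrix}u_0av_0&u_1av_1\\u_0bv_0&u_1bv_1\end{bmatrix} \]
with $a\rel\alpha b$ and $a\neq b$, so that $a,b\in S^d$. Here $u_0,u_1$ are both in $S$ or both absent, and likewise $v_0,v_1$. Assume that the first row is in $\theta_{k'}$.

If all four are present, then both columns are in $\theta_{k'}$ by~\eqref{eq:down}, and hence so is the second row. If only $u_0,u_1$ are present, then $u_0be=u_0ae=u_1ae=u_1be$, so $u_0b=u_1b$ by~\eqref{eq:W}. The case of only $v_0,v_1$ is dual, and the remaining case is trivial.

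So each further step of the right series lowers the index by $2$. After $\lfloor d/2\rfloor$ steps from $[1)^{d+1}\leq\theta_{d-1}$ we reach $0$.
\end{proof}

\section{Examples}\label{sec:ex}

We prove parts (2) and (3) of Theorem~\ref{thm:all}. Part (2) is clear for $d=1$.

All three examples come from one construction. Let $\pi$ be a homomorphism from a free semigroup $A^+$ to a group. Let $F\subseteq A^+$ be closed under nonempty subwords, where subwords are always contiguous. Then $A^+\setminus F$ is an ideal, and we put
\[ S(\pi,F):=A^+/(\ker\pi\wedge\rho_{A^+\setminus F}). \]
Call a pair of distinct words \emph{critical} if they have the same image under $\pi$ and at least one of them is in $F$. We lift cubes and matrices over $S(\pi,F)$ to $A^+$ by choosing a word for each value of each factor.

Suppose that the group is $d$-nilpotent, hence $d$-supernilpotent, and that a $(d+1)$-cube violates~\eqref{eq:tc} for $\delta=0$. Then its last row is critical, and each of its coordinates has at least one factor.

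We use three standard facts on a free nilpotent group of class $d\geq2$. They are read off from the Magnus embedding $b\mapsto1+b$ of the basis elements~\cite[Chapter 5]{MKS}.
\begin{enumerate}
\item[(F1)] If $b_1,\dots,b_k$ are distinct basis elements and $n_i\geq1$, then no other positive word in the basis is congruent to $b_1^{n_1}\cdots b_k^{n_k}$ modulo $\gamma_3$.
\item[(F2)] If $h\in\gamma_k\setminus\gamma_{k+1}$ with $k<d$ does not involve the basis element $g$, then $[h,g]\notin\gamma_{k+2}$.
\item[(F3)] The centralizer of a basis element $g$ is contained in $\langle g\rangle\gamma_2$.
\end{enumerate}

\begin{exa}[Nilpotent but not supernilpotent]
Let $G$ be the direct product of the free $2$-nilpotent group on $a,x,b$ and an infinite cyclic group $\langle z\rangle$. Let $A:=\{a,x,b,a^*,b^*\}$. Let $\pi$ fix $a,x,b$ and send $a^*\mapsto az$ and $b^*\mapsto bz^{-1}$. Let $F$ consist of the subwords of the words $ax^{n^2}b$ for $n\geq1$, and put $S:=S(\pi,F)$. By (F1) the critical pairs are, up to order, the pairs $(ax^{n^2}b,\ a^*x^{n^2}b^*)$.

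{\bf Claim $S$ is not supernilpotent:} For $k\geq1$ take the $(k+1)$-cube with rows $(aw_\eps b,\ a^*w_\eps b^*)$, where $w_\eps:=\prod_{i=1}^kx^{k+1-\eps_i}$. The length of $w_\eps$ is a square only for $\eps=\one$. So only the last row is nontrivial in $S$.

{\bf Claim $S$ is left and right $2$-nilpotent:} Let $\alpha$ be the kernel of the map $S\to G/\gamma_2$. Then $[1,1]\leq\alpha$. Suppose a matrix in $M(1,\alpha)$ or $M(\alpha,1)$ has a trivial first row and a nontrivial second row. Since $\gamma_2$ is central in $G$, the second row is critical. Its two words differ in the first and in the last letter, so the first and last factors are column factors. There is also a row factor, since the rows are different.

Hence the values of the first factor are proper prefixes of the two words. They have different exponents of $z$, so they are not $\alpha$-related. This excludes $M(1,\alpha)$. In the second row, all row factors are powers of $x$, and no other word is $\alpha$-related to a power of $x$. So in $M(\alpha,1)$ the two rows would coincide. Thus $[1,\alpha]=[\alpha,1]=0$.
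\end{exa}

\begin{exa}[Left nilpotence class $2d-1$]
Let $d\geq2$. Let $B$ be the directed graph formed by two paths $px$ and $qy$ that share only their initial and terminal vertices, where $p,q$ have $d-1$ edges and $x,y$ are single edges, together with edges $x',y'$ parallel to $x,y$. Let $y$ have weight $3$ and let $x',y'$ have weight $1$. Let $\bar B$ be a copy of $B$ with the same weights. Join in series a path $u$ with $d-2$ edges, the graph $B$, an edge $b$, and the graph $\bar B$. All other edges have weight $0$. Label the vertices by distinct positive integers that increase along edges.

Let $G_0$ be the free $2$-nilpotent group on $t_1,t_2,\dots$. Let $G_1$ be a $d$-nilpotent group with an element $z\in\gamma_d(G_1)$ of infinite order. Put $G:=G_0\times G_1$ and $J:=G\times\mathbb{Q}_{>0}$. The alphabet $A$ consists of the edges and the elements of $J$. Define $\pi\colon A^+\to G\times(\mathbb{Q},+)$ as the inclusion on $J$, and send an edge of weight $n$ from $i$ to $j$ to $(t_i\cdots t_{j-1},z^n,0)$. Let $F$ consist of the subwords of
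\[ U:=u\,px\,b\,\bar q\bar y,\qquad V:=u\,qy\,b\,\bar p\bar x, \]
and put $S:=S(\pi,F)$. The words containing a letter from $J$ form an ideal of $S$, which we identify with $J$.

{\bf Claim $S$ is $d$-supernilpotent:} By (F1), a word with the same image as a path is a path with the same endpoints and the same weight. The only ways to write $3$ as a sum of two numbers from $\{0,1,3\}$ are $0+3$ and $3+0$. Further, the weights $0$ and $3$ each determine a unique path through $B$. So the critical pairs are, up to order,
\[ (u'\,pxb\bar q\bar y,\ \ u'\,qyb\bar p\bar x)\quad\text{for a possibly empty suffix $u'$ of $u$.} \]
These two paths have at most $d-1$ edges in common. In a violating $(d+1)$-cube, the first $d$ coordinates would provide $d$ distinct common edges.

{\bf Claim $(U,V)\in(1]^{2d-1}$:} First, $(j,jg)\in(1]^k$ for all $j\in J$ and $g\in\gamma_k(G)$. By induction it suffices to treat a commutator $g=h_1^{-1}h_2^{-1}h_1h_2$ with $h_2\in\gamma_{k-1}(G)$. For $j=(g_0,5r)$ this follows by applying the term condition to
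\[ (g_0,r)(h_1^{-1},r)(h_2^{-1},r)(h_1,r)(h_2,r), \]
where the row factors switch $h_1^{\pm1}$ with $1$ and the column factors switch $h_2^{\pm1}$ with $1$.

Next, $(wx,wx')\in(1]^k$ for all $w\in S^{k-1}$ and $k\leq d$. Indeed, if this holds for some $k<d$, then $(jwx,jwx')\in(1]^{k+1}$ for $j\in J$ by the previous step, and the row factor $j$ may be replaced by any element of $S$. The same holds for $y,y'$. Since $px'=qy'$ in $S$, we get $(px,qy)\in(1]^d$. Likewise $(\bar q\bar y,\bar p\bar x)\in(1]^d$.

As $z$ is central, $px\,j\,\bar q\bar y=qy\,j\,\bar p\bar x$ in $S$ for $j\in J$. Replacing $j$ by $b$ gives $(pxb\bar q\bar y,\ qyb\bar p\bar x)\in(1]^{d+1}$. Finally, let $(v,v')\in(1]^k$ with $\pi(v)=\pi(v')$. Then $jv=jv'$, so $(sv,sv')\in(1]^{k+1}$ for all $s\in S$. Applying this to the $d-2$ edges of $u$ proves the claim.

Since $U\neq V$ in $S$, the left nilpotence class of $S$ is exactly $2d-1$.
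\end{exa}

\begin{exa}[Right nilpotence class $\lfloor3d/2\rfloor$]
Let $d\geq2$ and $n:=\lfloor3d/2\rfloor$. Let $G$ be the free $d$-nilpotent group on $y,g_0$ and $u_k,v_k,g_k$ for $1\leq k<n$. Let $A$ consist of the letters $y,u_k,v_k$ and their starred copies. Define words by
\[ b_1:=y,\quad a_1:=y^*,\qquad b_{k+1}:=u_kb_kv_k,\quad a_{k+1}:=u_k^*b_kv_k^*. \]
Let $\pi$ fix the unstarred letters, and define recursively
\[ \pi(y^*):=yg_0,\qquad \pi(u_k^*):=u_kg_k,\qquad \pi(v_k^*):=\pi(a_k)^{-1}g_k^{-1}\pi(a_k)v_k. \]
Let $F$ be the set of subwords of $b_n$, and put $S:=S(\pi,F)$.

By construction $u_ka_kv_k=u_k^*a_kv_k^*$ in $S$. So $(a_k,b_k)\in[1)^k$ implies $(b_{k+1},a_{k+1})\in[1)^{k+1}$. As $a_n\neq b_n$ in $S$, we have $[1)^n\neq0$. It remains to show that $S$ is $d$-supernilpotent.

Put $h_k:=\pi(b_k)\pi(a_k)^{-1}$. Then $h_k$ involves only $y$ and generators with index less than $k$, and
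\[ h_{k+1}=u_k\,(h_kg_kh_k^{-1}g_k^{-1})\,u_k^{-1}. \]
So $h_k\in\gamma_k$, and by (F2) $h_k\notin\gamma_{k+1}$ for $k\leq d$. Let $\tau_k$ be the endomorphism of $G$ that kills all $g_i$ with $i>k$ and fixes the other generators.

{\bf Claim:} \emph{Let $2\leq m\leq d$, $W\in F$ and $W'\in A^+$ with $\pi(W')\equiv\pi(W)$ modulo $\gamma_{m+1}$. Then $W'$ arises from $W$ by starring both $u_k$ and $v_k$ for all $k$ in some subset of $\{m,\dots,n-1\}$.}

Killing all $g_i$ and using (F1) shows that $W'$ is $W$ with some letters starred. By the exponent sums of the $g_i$, the letter $y$ is not starred, and $W'$ contains $u_k^*$ iff it contains $v_k^*$. Let $k$ be the least starred index. Applying $\tau_k$ gives $h_{k+1}\in\gamma_{m+1}$, so $k\geq m$. This proves the claim.

Now suppose that a $(d+1)$-cube violates~\eqref{eq:tc}. Its last row consists of words $W\in F$ and $W'$ as in the claim for $m=d$. Let $j\geq d$ be the least starred index. Both words contain $b_d$, and their common letters occur at the same positions. At most $2(n-d)-2\leq d-2$ of these letters lie outside $b_d$. So at least two of the first $d$ coordinates have all their factors inside $b_d$.

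Set one of these two coordinates to $0$. This replaces $b_d$ in both $W$ and $W'$ by one and the same word $\tilde b$. The resulting row is trivial in $S$. Hence $\tilde b\neq b_d$, and its two words have the same image under $\pi$. Write $b_j=Pb_dQ$ and put $\beta:=\tau_j\pi(P\tilde bQ)$. Applying $\tau_j$ and cancelling the outer letters gives
\[ \beta=g_j\,\beta\,\pi(a_j)^{-1}g_j^{-1}\pi(a_j). \]
So $g_j$ commutes with $\beta\pi(a_j)^{-1}$. Since $h_j$ is central, $g_j$ also commutes with $h:=\beta\pi(b_j)^{-1}$. By (F3) the word $\tilde b$, with stars omitted, is a rearrangement of $b_d$. Thus $\beta=\pi(P\tilde bQ)$, and $h$ does not involve $g_j$. By (F2) we get $h\in\gamma_d$, that is,
\[ \pi(\tilde b)\equiv\pi(b_d)\pmod{\gamma_d}. \]

If $d\geq3$, the claim for $m=d-1$ yields $\tilde b=a_d$. So each of the two coordinates changes the first letter of $b_d$. This is impossible, because that letter belongs to only one factor. If $d=2$, then $b_d$ has three letters, so one of the two coordinates controls just a single letter. This letter is replaced by a word with the same image modulo $\gamma_2$, hence by itself. That contradicts $\tilde b\neq b_d$.

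So $S$ is $d$-supernilpotent, and its right nilpotence class is exactly $n$. This completes the proof of Theorem~\ref{thm:all}.
\end{exa}

\end{document}
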